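\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,mathtools,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{algorithm,algpseudocode}

\numberwithin{equation}{section}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\MST}{MST}
\DeclareMathOperator{\mst}{mst}
\DeclareMathOperator{\Lap}{Lap}
\DeclareMathOperator{\load}{load}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cM{\mathcal{M}}
\def\cN{\mathcal{N}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\e{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Lp}[1]{\|#1\|_{L^p}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
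\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\paragraph}[1]{\subsection*{#1}}

\title[Instance-optimal private synthetic data]{Instance-Optimal Differentially Private Synthetic Data in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a polynomial-time algorithm for differentially private synthetic data whose Wasserstein error is nearly the best possible on every input, in any dimension. Let the data come from an arbitrary distribution $\mu$ on the Euclidean unit ball of $\R^d$. With $n$ records, our algorithm matches the $W_p$ error of every private algorithm with $n/\kappa$ records, up to a factor $1+\gamma$ and a polynomially small additive term. The other algorithm may be designed for $\mu$ and may use unlimited time. The overhead $\kappa$ is $\widetilde O(d/\e)$ under pure privacy and $\widetilde O(\sqrt d/\e)$ under approximate privacy, and both are optimal up to logarithmic factors. The guarantee holds for every fixed dataset as well, and it has a counterpart in every compact metric space. For $W_1$, the optimal error is the average edge length of a minimum spanning tree on a random sample of the records, up to constant factors in the error and logarithmic factors in the sample size.
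\end{abstract}

\maketitle

\section{Introduction}

Differential privacy \cite{DR} limits what the output of a computation reveals about any one person. When many analyses are to be run on the same sensitive dataset, one can pay for privacy just once by publishing a private synthetic dataset to be used in its place. The Wasserstein distance is a natural way to judge such a release, since it controls all Lipschitz statistics at the same time.

For this criterion the worst case is known. Following Boedihardjo, Strohmer and Vershynin \cite{BSV}, He, Vershynin and Zhu \cite{HVZ} showed that the optimal error for $n$ points in $[0,1]^d$, $d\ge2$, has order $(\e n)^{-1/d}$. This rate says nothing once $d$ exceeds $\log n$. However, the hard datasets fill the whole cube, and real datasets rarely do. Better rates have since been found for data that are sparse \cite{heat}, lie near a subspace \cite{HSVZ}, or have small covering numbers \cite{Don,He,ZAYA}. Each of these results treats one kind of structure. We show that a single efficient algorithm exploits all the structure that any private algorithm could exploit.

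\subsection{Private synthetic data}

Let $(\Omega,\rho)$ be a compact metric space of diameter at most $2$. A dataset $\cX=(x_1,\dots,x_n)\in\Omega^n$ has empirical measure $\mu_\cX=\frac1n\sum_i\delta_{x_i}$. The task is to release privately a dataset $\cY$ for which the Wasserstein distance $W_p(\mu_\cX,\mu_\cY)$ is small. Throughout, $p\ge1$, $\e\in(0,1]$, $\gamma\in(0,1/100]$ and $\beta\in(0,1/2]$. The letters $C,c$ denote positive absolute constants.

We would like to compete with an algorithm that knows the distribution of the data. This is impossible when the goal is to estimate that distribution, because such an algorithm makes no error \cite{FMST}. Synthetic data are different: the target is the sample, and privacy prevents even a fully informed algorithm from reproducing it. This leads to the following benchmark.

\begin{definition}[Optimal error]\label{def:opt}
Let $I=(I_1,\dots,I_m)$ be a uniformly random sequence of distinct indices in $[n]$, and let $\mu_I=\frac1m\sum_a\delta_{x_{I_a}}$. A \emph{competitor} is a randomized map $\cA$ from such sequences to probability measures on $\Omega$ that is $(1,\gamma)$-differentially private with respect to changing one entry of the sequence. We set
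\[
\OPT_{m,p}(\cX)=\inf_{\cA}\big(\E W_p^p(\mu_I,\cA(I))\big)^{1/p}.
\]
\end{definition}

A competitor may be designed with full knowledge of $\cX$, and its running time is unrestricted. It only has to hide which $m$ records were sampled. Every $(1,\gamma)$-private synthetic data algorithm on $m$ records gives a competitor. In particular, $\OPT_{m,p}(\cX)$ is at most the minimax error for $m$ records on any subset of $\Omega$ that contains the data.

\subsection{Main results}

When the error decays like $n^{-1/s}$, losing a factor $A$ in accuracy is the same as needing $A^s$ times more data. For this reason we aim at a competitive ratio close to $1$, and we accept an overhead in the sample size instead.

\paragraph{Euclidean Capture Mechanism (ECM)}
ECM groups the records by growing balls in a random projection of the data. It then finds a private center for each group in the original space and releases noisy group sizes along a tour of the centers.

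\begin{theorem}[ECM is instance optimal]\label{thm:ecm}
Let $\Omega$ be the Euclidean unit ball of $\R^d$ and $\delta\in[0,1/2]$. Put
\[
\kappa=\gamma^{-Cp}\,\frac{\Gamma}{\e}\,\log^4(n/\beta),\qquad
\Gamma=\begin{cases}d&\text{if }\delta=0,\\ \sqrt{d\log(1/\delta)}&\text{if }\delta>0.\end{cases}
\]
ECM is $(\e,\delta)$-differentially private and outputs $\cY\in\Omega^n$ in expected time $d\,(n/\beta)^{O(\gamma^{-2}\log(1/\gamma))}$. For every $\cX\in\Omega^n$ and every $m\le n/\kappa$, with probability at least $1-\beta$,
\begin{equation}\label{eq:main}
W_p(\mu_\cX,\mu_\cY)\le(1+13\gamma)\OPT_{m,p}(\cX)+\beta .
\end{equation}
The same output satisfies \eqref{eq:main} for all exponents in $[1,p]$.
\end{theorem}

For fixed $\gamma$, the parameter $\beta$ can be any inverse polynomial in $n$. For random data the theorem reads as follows.

\begin{corollary}[Every distribution]\label{cor:iid}
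In the setting of Theorem~\ref{thm:ecm}, let $\cX$ and $\cX'$ consist of $n$ and $m\le n/\kappa$ independent samples from any distribution $\mu$ on $\Omega$. For every $(1,\gamma)$-differentially private algorithm $\cM$ that outputs a probability measure, and that may depend on $\mu$,
\[
\big(\E W_p^p(\mu_\cX,\mu_\cY)\big)^{1/p}\le(1+13\gamma)\big(\E W_p^p(\mu_{\cX'},\cM(\cX'))\big)^{1/p}+3\beta^{1/p}.
\]
\end{corollary}

Up to logarithmic factors, the overhead cannot be reduced. This remains true for any constant competitive ratio and with unlimited running time.

\begin{theorem}[The overhead is necessary]\label{thm:lower}
Let $\Omega$ be the Euclidean unit ball of $\R^d$ with $d\ge C\log n$. Let $\alpha\in(0,1/32]$, $0\le\delta\le c\alpha/n$ and
\[
\alpha^{-2}\le m\le n\le c\,\alpha^3\,\frac{m}{\e}\cdot\begin{cases}d&\text{if }\delta=0,\\ \sqrt d&\text{if }\delta>0.\end{cases}
\]
For every $(\e,\delta)$-differentially private algorithm $\cM$ there is $\cX\in\Omega^n$ with $\E W_1(\mu_\cX,\cM(\cX))\ge c$ and $\OPT_{m,1}(\cX)\le2\alpha$.
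\end{theorem}

\paragraph{Private Capture Mechanism (PCM)}
Without the projection, the same method works in any metric space. We write $\cN(\Omega,r)$ for the covering number of $\Omega$ at scale $r$.

\begin{theorem}[PCM is instance optimal]\label{thm:pcm}
Let $N_\Omega=\cN(\Omega,\gamma\beta/2)$ and $\kappa=\gamma^{-Cp}\e^{-1}\log(2N_\Omega)\log^4(n/\beta)$. PCM is $\e$-differentially private, and for every $\cX\in\Omega^n$ and $m\le n/\kappa$ it satisfies \eqref{eq:main} with probability at least $1-\beta$. Given a net of size $N_\Omega$, it runs in time polynomial in $n$, $N_\Omega$, $1/\gamma$ and $\log(1/\beta)$.
\end{theorem}

On the cube $[0,1]^d$ with the $\ell^\infty$ metric, which is the setting of \cite{HVZ}, PCM can be run in expected polynomial time whenever $d=O(\log n)$; see Remark~\ref{rem:time}.

\paragraph{Geometry of the optimal error}
For $p=1$ the benchmark has an explicit description. Let $\mst_k(\cX)$ be $1/k$ times the expected length of a minimum spanning tree on $k$ records of $\cX$ sampled without replacement.

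\begin{theorem}[Optimal error and spanning trees]\label{thm:mst}
For every $\Omega$, every $\cX\in\Omega^n$, $m\le n/100$ and $k\ge2$ with $k\log^{3/2}(2k)\le m$,
\[
c\,\mst_m(\cX)\le\OPT_{m,1}(\cX)\le C\mst_k(\cX).
\]
\end{theorem}

\begin{corollary}[Intrinsic dimension]\label{cor:dim}
In Theorem~\ref{thm:ecm}, let $p=1$ and $k=\lfloor n/(\kappa\log^2n)\rfloor\ge2$. Suppose that $s>1$ and $\cN(\cX,r)\le Ar^{-s}$ for $(A/k)^{1/s}\le r\le1$. Then with probability at least $1-\beta$,
\[
W_1(\mu_\cX,\mu_\cY)\le\frac{Cs}{s-1}\Big(\frac Ak\Big)^{1/s}+\beta .
\]
\end{corollary}

\paragraph{Comparison to previous results}
The closest work on instance optimality is by Feldman, McMillan, Sivakumar and Talwar \cite{FMST}. They estimate the population in $W_1$ and compete with an algorithm that knows its density within a factor $2$. With a polylogarithmic overhead in the sample size, their ratio on a finite metric space is $(\log|\Omega|\log n)^{O(1)}$, which is polynomial in $d$ on $[0,1]^d$. They ask for better guarantees in high dimensions and for the removal of the logarithmic factors. We work with the distance to the sample, as in \cite{BSV,HVZ}, so their questions in their exact form are not addressed here. For our loss the ratio is $1+O(\gamma)$ in every dimension, against a competitor that knows everything about the population.

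For data of covering dimension $s>2$, He \cite{He} proved the bound $C_sd^{3/2}(Ad\log(\e n)/(\e n))^{1/s}$. Zare Moayedi, Asadi, Yassaee and Aminian \cite{ZAYA} obtained the rate $(\e n)^{-1/s}$ for $s>1$ under a packing condition, with fixed ambient dimension. Corollary~\ref{cor:dim} has no prefactor depending on $d$: the ambient dimension enters only through $\Gamma^{1/s}$. On the other hand, the algorithms of \cite{HVZ,ZAYA} are much faster than ours, and the bounds of \cite{HVZ,He,ZAYA} lose fewer logarithmic factors on the classes they are designed for.

Private clustering algorithms \cite{GKM,JNN,DHS,GKKMS} compare their cost with the best $k$ centers, up to an additive error of at least $k/(\e n)$ times the diameter of the domain. Such a term can far exceed $\OPT_{m,p}(\cX)$, and these results do not compare with arbitrary private algorithms on a given input.

Our mechanisms build on known ideas. The ball growing rule is the Greedy Capture algorithm of Chen, Fain, Lyu and Munagala \cite{CFLM}. Its privacy analysis combines the charging argument of \cite{GLMRT} with the subsampling method of \cite{GKKMS}. Random projections together with Kirszbraun's theorem were used for clustering in \cite{MMR,GKM}, and our lifting step resembles the private enclosing ball algorithm of \cite{MS}. The reduction to a path comes from \cite{BSV}, and the counts on the path use the binary tree mechanism \cite{DNPR,CSS}. Theorem~\ref{thm:lower} is proved by fingerprinting \cite{BUV,DSSUV}; see \cite{PTU} for related bounds on clustering. The main new ingredients are Lemmas~\ref{lem:radius} and~\ref{lem:tree}. They turn the clusters found by the mechanism into lower bounds for all competitors.

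\paragraph{Organization of the paper}
Section~\ref{sec:prelim} collects definitions and standard tools. Section~\ref{sec:pcm} treats the simpler mechanism PCM and proves Theorem~\ref{thm:pcm}. Section~\ref{sec:ecm} treats ECM and proves Theorem~\ref{thm:ecm}. The remaining proofs are in Appendix~\ref{app:proofs}, and facts about the noise distributions are in Appendix~\ref{app:noise}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Differential privacy}
An algorithm $\cM$ is $(\e,\delta)$-differentially private if $\P\{\cM(\cX)\in E\}\le e^\e\P\{\cM(\cX')\in E\}+\delta$ for all events $E$ and all inputs $\cX,\cX'$ that differ in one entry. It follows that $\E h(\cM(\cX))\le e^\e\E h(\cM(\cX'))+\delta$ for every function $h$ with values in $[0,1]$. We omit $\delta$ when it is zero. Privacy is preserved by post-processing, and the parameters add under adaptive composition \cite{DR}. Running times count operations on real numbers and draws from standard distributions.

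\paragraph{Wasserstein distance}
We define $W_p^p(\mu,\nu)$ as the minimum of $\int\rho(x,z)^p\dd\pi$ over all couplings $\pi$ of $\mu$ and $\nu$. Optimal couplings can be chosen measurably \cite{Vil}. For a sequence $a=(a_i)_{i\le n}$ we write $\Lp a=(\frac1n\sum_i|a_i|^p)^{1/p}$, and for a function $D$ on $\Omega$ we write $\Lp D$ for the norm of $(D(x_i))_{i\le n}$. The Euclidean norm is $\|\cdot\|$.

\paragraph{Spanning trees}
For $y=(y_1,\dots,y_k)\in\Omega^k$, let $\MST_p(y)$ be the sum of the $p$-th powers of the edge lengths in a minimum spanning tree of $y$. The next fact is a form of Sekanina's theorem \cite{Sek}.

\begin{lemma}[Tour]\label{lem:tour}
The points can be reordered in polynomial time so that $\sum_{j<k}\rho(y_j,y_{j+1})^p\le2\cdot3^{p-1}\MST_p(y)$.
\end{lemma}

\section{Private capture mechanism (PCM)}\label{sec:pcm}

PCM runs Algorithm~\ref{alg:capture} to form clusters and then Algorithm~\ref{alg:counts} to release their sizes. We use the parameters
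\[
\lambda=\lceil\log(16n/\beta)\rceil,\qquad r_\ell=(1+\gamma)^\ell\beta/2,\qquad L=\min\{\ell:r_\ell\ge2\}.
\]
For $0\le\ell\le L$, let $\Lambda_\ell\subset\Omega$ be a $\gamma r_\ell$-net chosen independently of the data, and let $H$ be an integer with $H\ge\sum_\ell|\Lambda_\ell|$. The cluster size $T$ is an integer with
\begin{equation}\label{eq:T}
T\ge\e^{-1}\max\big\{\lambda(\lambda+2\log H),\ 5000\,\lambda^3(6/\gamma)^p\big\}.
\end{equation}
In the accuracy analysis, $m\ge1$ is an integer with
\begin{equation}\label{eq:m}
m\le\frac{\gamma(\gamma/2)^p}{24000}\cdot\frac n{TL}.
\end{equation}
This implies $n>3000T$, $m\le n/4$ and $mT\le n/2$.

\subsection{Capturing the records}

Balls grow at the same speed around all net points. A point becomes a center when its ball holds about $T$ records that no earlier center has reached. The decision is randomized and is based on a secret subsample. Put
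\[
q=\frac\e{12},\qquad\tau=4\e T,\qquad\psi(u)=\frac1{1+e^{(\tau-u)/\lambda}} .
\]

\begin{algorithm}[!ht]
\caption{Capture}\label{alg:capture}
\begin{algorithmic}
\State {\bf Input:} data $\cX\in\Omega^n$, nets $\Lambda_0,\dots,\Lambda_L$, cluster size $T$.
\State Put each $i\in[n]$ into $S$ independently with probability $q$. Mark all $n$ records as free.
\For{$\ell=0,\dots,L$}
\State Assign each free record within $r_\ell$ of an existing center to the earliest such center.
\For{$y\in\Lambda_\ell$, in a fixed order}
\State Let $A$ be the set of free records within distance $r_\ell$ of $y$.
\State Answer \emph{yes} with probability $\psi(|A\cap S|)$, and \emph{no} otherwise.
\State On \emph{yes}, open $y$ as a new center with radius $r_\ell$ and assign all of $A$ to it.
\EndFor
\EndFor
\State {\bf Output:} the centers $y_1,\dots,y_k$ and their opening radii.
\end{algorithmic}
\end{algorithm}

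An assigned record is no longer free. We call each pass of the inner loop a \emph{test}, and the list of answers the \emph{transcript}. If $k=0$ or $k>n$, the mechanism stops and returns a fixed dataset. Otherwise every record is assigned, because $r_L\ge2$. We write $y_{\sigma(i)}$ for the center of record $i$, and $b_i$ for the radius $r_\ell$ at which it was assigned. Thus $\rho(x_i,y_{\sigma(i)})\le b_i$. The pair $(\sigma(i),b_i)$ is determined by $x_i$ and the transcript, and it is not released.

\begin{proposition}[Privacy and regularity of Algorithm~\ref{alg:capture}]\label{prop:capture}
The transcript is $\e/3$-differentially private. With probability at least $1-\beta/4$ the run is \emph{regular}: every test answered yes has $|A|\ge T$, and every test answered no has $|A|\le3000T$.
\end{proposition}

After a regular run, no point of $\Omega$ would serve many records noticeably better than their centers do.

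\begin{lemma}[Radius function]\label{lem:core}
If $n>3000T$ and the run is regular, then $1\le k\le n$, and there is a $1$-Lipschitz function $D:\Omega\to[0,\infty)$ such that $b_i\le(1+\gamma)(D(x_i)+r_0)$ for all $i$, and
\[
\big|\{i:(1+3\gamma)\rho(x_i,z)<D(x_i)\}\big|\le3000TL\qquad\text{for all }z\in\Omega .
\]
\end{lemma}

\subsection{Noisy counts along a tour}

Algorithm~\ref{alg:counts} perturbs the partial sums of the cluster sizes along a tour. When all clusters are large, the noise only moves records between consecutive centers. Let $\mu_\sigma=\frac1n\sum_i\delta_{y_{\sigma(i)}}$.

\begin{algorithm}[!ht]
\caption{Noisy counts}\label{alg:counts}
\begin{algorithmic}
\State {\bf Input:} centers $y_1,\dots,y_k$ with $k\le n$, assignment $\sigma:[n]\to[k]$.
\State {\bf Order.} Renumber the centers as in Lemma~\ref{lem:tour}.
\State {\bf Add noise.} For each dyadic interval $J\subset[k]$, add independent $\Lap_\Z(12\lambda/\e)$ noise to $|\sigma^{-1}(J)|$.
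\State {\bf Sum.} For $1\le j<k$, let $\widetilde F_j$ be the sum of the noisy counts over the dyadic decomposition of $[j]$. Set $\widetilde F_0=0$ and $\widetilde F_k=n$.
\State {\bf Output:} $\cY$ with $\widetilde F_j-\widetilde F_{j-1}$ copies of each $y_j$, or a fixed dataset if one of these numbers is negative.
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Privacy and error of Algorithm~\ref{alg:counts}]\label{lem:counts}
If the centers are fixed and $\sigma(i)$ is a function of $x_i$, then Algorithm~\ref{alg:counts} is $\e/3$-differentially private. Let $B=24\lambda^3/\e$. If each center has at least $2B$ records, then with probability at least $1-\beta/4$,
\[
W_p^p(\mu_\sigma,\mu_\cY)\le3^p\,\frac Bn\MST_p(y)\qquad\text{for all }p\ge1.
\]
\end{lemma}

\subsection{Lower bounds for all competitors}

The mechanism makes two errors: it moves the records to their centers, and it perturbs the counts. We now bound both by the optimal error. Fix a competitor $\cA$, and let $\nu=\cA(I)$ and $\cE^p=\E W_p^p(\mu_I,\nu)$. Write an optimal coupling of $\mu_I$ and $\nu$ as $\frac1m\sum_a\delta_{x_{I_a}}\otimes\pi_a$, where the $\pi_a$ are probability measures with average $\nu$.

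To beat the radius function, a competitor would have to put mass close to the particular records that were sampled. The first lemma shows that privacy forbids this.

\begin{lemma}[Radii bound the optimal error]\label{lem:radius}
Let $\theta\in(0,1]$, and let $D:\Omega\to[0,\infty)$ be $1$-Lipschitz. Suppose that for every $z\in\Omega$ at most $K$ indices $i$ satisfy $(1+\theta)\rho(x_i,z)<D(x_i)$. If $m\le n/2$ and $mK/n\le\frac\theta{24}(\theta/4)^p$, then
\[
\Lp D\le\frac{1+\theta}{1-\gamma-\theta/4}\,\OPT_{m,p}(\cX).
\]
\end{lemma}

\begin{proof}
Let $G_i=\{z:(1+\theta)\rho(x_i,z)<D(x_i)\}$ and $h_i(\nu)=\min\{1,m\nu(G_i)\}$. Since $\pi_a\le m\nu$, we have $\pi_a(G_{I_a})\le h_{I_a}(\nu)$. Therefore
\[
D(x_{I_a})^p\le(1+\theta)^p\int\rho(x_{I_a},z)^p\dd\pi_a(z)+D(x_{I_a})^p\,h_{I_a}(\nu).
\]
Averaging over $a$ and taking expectations gives
\begin{equation}\label{eq:split}
\Lp D^p\le(1+\theta)^p\cE^p+\frac1m\sum_a\E D(x_{I_a})^p\,h_{I_a}(\cA(I)).
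\end{equation}

{\em Removing the record from the sample.}
Let $J$ be a uniformly random index that does not occur in $I$. Let $I'$ be $I$ with its $a$-th entry replaced by $J$. Then $(I',I_a)$ has the same law as $(I,J)$. Applying privacy conditionally on $(I,J)$, we get
\begin{align*}
\E D(x_{I_a})^p\,h_{I_a}(\cA(I))
&\le e\,\E D(x_{I_a})^p\,h_{I_a}(\cA(I'))+\gamma\Lp D^p\\
&=e\,\E D(x_J)^p\,h_J(\nu)+\gamma\Lp D^p .
\end{align*}
Given $I$ and $\nu$, the index $J$ is uniform on a set of $n-m\ge n/2$ indices. Hence
\[
\E D(x_J)^p\,h_J(\nu)\le\frac{2m}n\E\int\sum_{j:\,z\in G_j}D(x_j)^p\dd\nu(z).
\]

{\em Using the hypothesis.}
The sum has at most $K$ terms. If $z\in G_j$, then $D(x_j)\le D(z)+D(x_j)/(1+\theta)$, so $D(x_j)\le(2/\theta)D(z)$. Also, the Lipschitz property and Minkowski's inequality give $(\E\int D^p\dd\nu)^{1/p}\le\Lp D+\cE$. Substituting into \eqref{eq:split}, we obtain
\[
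\Lp D^p\le(1+\theta)^p\cE^p+\gamma\Lp D^p+\frac{2emK}n\Big(\frac2\theta\Big)^p\big(\Lp D+\cE\big)^p .
\]
We may assume $\cE\le\Lp D$, since otherwise the desired bound holds for this competitor. The last term is then at most $\frac\theta4\Lp D^p$. Rearranging and taking the infimum over $\cA$ completes the proof.
\end{proof}

The second lemma says that a competitor must also pay for each gap between clusters, because it cannot know exactly how many sampled records lie on either side. Its first step is a two-point argument in the spirit of the private Assouad lemma \cite{ASZ,FMST}.

\begin{lemma}[Spanning trees bound the optimal error]\label{lem:tree}
Let $y\in\Omega^k$, and let $\sigma:[n]\to[k]$ take each value at least $T$ times. Put $R^p=\frac1n\sum_i\rho(x_i,y_{\sigma(i)})^p$. If $m\le n/4$ and $mT\le n/2$, then
\[
\frac Tn\MST_p(y)\le192\cdot2^p\big(R+\OPT_{m,p}(\cX)\big)^p .
\]
\end{lemma}

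\begin{proof}
{\em One count.}
Let $U\subset[n]$ with $T\le|U|\le n/2$, and let $Z(I)$ be the number of entries of $I$ in $U$. We claim that every function $\widehat Z$ of $\nu$ satisfies
\begin{equation}\label{eq:onecount}
\E|Z(I)-\widehat Z|\ge\frac{mT}{96n}.
\end{equation}
Let $\phi(I)$ be the probability that $|Z(I)-\widehat Z|\ge1/2$ on input $I$. If $I$ and $I'$ differ in one entry and $Z(I)\ne Z(I')$, then privacy gives $1-\phi(I)\le e\phi(I')+\gamma$. Thus $\phi(I)+\phi(I')\ge1/3$.

Fix $U_0\subset U$ of size $T$, and let $Z_0(I)$ count the entries of $I$ in $U_0$. Consider the pairs $(I,I')$ in which $Z_0(I)=1$ and $I'$ is obtained by replacing the entry in $U_0$ with an index outside $U$ and $I$. Each $I$ with $Z_0(I)=1$ is the first member of between $n/4$ and $n$ pairs. Each $I'$ is the second member of at most $mT\le n$ pairs. Summing over the pairs gives $\frac n{12}\P\{Z_0=1\}\le2n\E\phi(I)$. With $u=mT/n\le1/2$, we have
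\[
\P\{Z_0=1\}\ge\E Z_0-\E Z_0(Z_0-1)\ge u-u^2\ge u/2 .
\]
So $\E\phi(I)\ge u/48$, which proves \eqref{eq:onecount}.

{\em One scale.}
Fix $r>0$, and let $g(r)$ be the number of edges longer than $r$ in the minimum spanning tree. Join two centers if they are within distance $r$. The resulting graph has $g(r)+1$ components. Label a record $i$ by the component of $y_{\sigma(i)}$. Label a point $z\in\Omega$ by the component of its nearest center, breaking ties by index. For a component $Q$, let $Z_Q$ be the number of sampled records labeled $Q$, and let $\Omega_Q$ be the set of points labeled $Q$. At most one component has more than $n/2$ records. So \eqref{eq:onecount} gives
\[
\sum_Q\E\Big|\frac{Z_Q}m-\nu(\Omega_Q)\Big|\ge\frac{T}{96n}\,g(r).
\]
Now draw $a\in[m]$ uniformly, draw $z$ from $\pi_a$, and put $V=\rho(y_{\sigma(I_a)},x_{I_a})+\rho(x_{I_a},z)$. The left side above is at most twice the probability that $I_a$ and $z$ have different labels. In that case the center nearest to $z$ is farther than $r$ from $y_{\sigma(I_a)}$, and it is within $2\rho(y_{\sigma(I_a)},z)\le2V$ of it. Hence $\frac Tng(r)\le192\,\P\{2V>r\}$.

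{\em All scales.}
Multiply by $pr^{p-1}$ and integrate over $r$. This gives $\frac Tn\MST_p(y)\le192\E(2V)^p$. Finally, $(\E V^p)^{1/p}\le R+\cE$ by Minkowski's inequality.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pcm}}\label{sec:proofpcm}

We first record two consequences of \eqref{eq:T} and \eqref{eq:m} that will be used again in Section~\ref{sec:ecm}. After a regular run, Lemma~\ref{lem:core} and Lemma~\ref{lem:radius} with $\theta=3\gamma$ and $K=3000TL$ give $\Lp D\le(1+5\gamma)\OPT_{m,p}(\cX)$. Therefore
\begin{equation}\label{eq:b}
\Lp b\le(1+7\gamma)\OPT_{m,p}(\cX)+(1+\gamma)\beta/2 .
\end{equation}
Next, run Algorithm~\ref{alg:counts} on any centers that have at least $T$ records each, and define $R$ as in Lemma~\ref{lem:tree}. Then $W_p(\mu_\cX,\mu_\sigma)\le R$. By Lemmas~\ref{lem:counts} and~\ref{lem:tree}, with probability at least $1-\beta/4$,
\[
W_p^p(\mu_\sigma,\mu_\cY)\le192\cdot6^p\,\frac BT\big(R+\OPT_{m,p}(\cX)\big)^p\le\gamma^p\big(R+\OPT_{m,p}(\cX)\big)^p .
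\]
By the triangle inequality,
\begin{equation}\label{eq:R}
W_p(\mu_\cX,\mu_\cY)\le(1+\gamma)R+\gamma\OPT_{m,p}(\cX).
\end{equation}

To prove the theorem, use one $\gamma\beta/2$-net of size $N_\Omega$ at all levels. Set $H=(L+1)N_\Omega$, and let $T$ be the least integer satisfying \eqref{eq:T}. Since $L\le C\lambda/\gamma$, the assumption $m\le n/\kappa$ implies \eqref{eq:m}. Privacy follows from Proposition~\ref{prop:capture}, Lemma~\ref{lem:counts} and composition. After a regular run each center has at least $T$ records, and $R\le\Lp b$. So \eqref{eq:b} and \eqref{eq:R} give \eqref{eq:main}. The running time is clear from the two algorithms. \qed

\begin{remark}[Skipping empty balls]\label{rem:time}
Algorithm~\ref{alg:capture} need not visit the whole net. Take independent uniform variables $U_1,\dots,U_H$ on $[0,1]$, and let test $t$ answer yes when $U_t\le\psi(|A\cap S|)$. By \eqref{eq:T}, $\psi(0)\le H^{-4}$. First decide whether $\min_tU_t\le\psi(0)$, which has probability at most $H^{-3}$. If so, draw the $U_t$ from their conditional law and run every test; this adds only a polynomial amount to the expected time. If not, the $U_t$ are independent and uniform on $(\psi(0),1]$, and all tests with empty $A$ answer no. It then suffices to visit the points of $\Lambda_\ell$ within $r_\ell$ of some record. The law of the transcript is unchanged.

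On the cube with the $\ell^\infty$ metric, take $\Lambda_\ell$ to be a grid of mesh $\gamma r_\ell$. Each record is within $r_\ell$ of at most $(C/\gamma)^d$ grid points. So PCM has overhead $\widetilde O(d/\e)$ and runs in expected time $(C/\gamma)^d\,\mathrm{poly}(n,\log(1/\beta))$.
\end{remark}

\section{Euclidean capture mechanism (ECM)}\label{sec:ecm}

In this section $\Omega$ is the unit ball of $\R^d$. Its nets are exponentially large, so we form the clusters in a space of logarithmic dimension.

\subsection{Projection}

We use two classical results. Let $d_0=\lceil C\gamma^{-2}\lambda\rceil$. By the Johnson--Lindenstrauss lemma (see \cite{Ver}), a suitably scaled Gaussian $d_0\times d$ matrix $\Pi$ satisfies, with probability at least $1-\beta/4$,
\begin{equation}\label{eq:JL}
\|\Pi u\|\le\|u\|\le(1+\gamma)\|\Pi u\|\qquad\text{for all }u\in\{x_i\}\cup\{x_i-x_j\}.
\end{equation}
By Kirszbraun's theorem \cite{Kir}, a Lipschitz map from a subset of one Euclidean space into another extends to the whole space with the same Lipschitz constant. Composing with the nearest point projection, we may take the extension to have values in the unit ball if the original map does.

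Let $\Omega'$ be the unit ball of $\R^{d_0}$, and let $\Lambda_\ell=\Omega'\cap(\gamma r_\ell/\sqrt{d_0})\Z^{d_0}$. Rounding the coordinates toward zero shows that $\Lambda_\ell$ is a $\gamma r_\ell$-net. A volume comparison shows that we may take $H=(L+1)\lceil C/(\gamma\beta)\rceil^{d_0}$. It also shows that a ball of radius $r_\ell$ contains at most $(C/\gamma)^{d_0}$ points of $\Lambda_\ell$. These can be listed coordinate by coordinate.

\subsection{Lifting the centers}

For each cluster we need a private center in $\R^d$ that is almost as close to its records as the center in $\R^{d_0}$. Algorithm~\ref{alg:lift} finds one by a noisy perceptron iteration with a shrinking margin. Put
\[
M=5/\gamma,\qquad N=(\lfloor4M^2\rfloor+1)\lceil\log_2(8/(\gamma\beta))\rceil,\qquad u_0=\log(4nN/\beta).
\]
For $\delta=0$, the noise $\xi\in\R^d$ has density proportional to $\exp(-\e\|\xi\|/(6N))$, and we set $\Xi=12N(d+u_0)/\e$. For $\delta>0$, the noise is $N(0,\varsigma^2I_d)$ with $\varsigma=20\sqrt{N\log(1/\delta)}/\e$, and we set $\Xi=\varsigma(\sqrt d+\sqrt{2u_0})$. In both cases $\P\{\|\xi\|>\Xi\}\le\beta/(4nN)$; see Appendix~\ref{app:noise}.

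\begin{algorithm}[!ht]
\caption{Lift}\label{alg:lift}
\begin{algorithmic}
\State {\bf Input:} records $(x_i)_{i\in P}$, radii $(a_i)_{i\in P}$, a public radius $a\in[\beta/2,3]$.
\State Set $w=0$.
\For{$s=1,\frac12,\frac14,\dots$, up to and including the first $s\le\gamma a$}
\For{at most $\lfloor4M^2\rfloor+1$ steps}
\State Let $P_w=\{i\in P:\|x_i-w\|>a_i+s\}$ and $v=\sum_{i\in P_w}(x_i-w)/\|x_i-w\|$.
\State Let $\widetilde v=v+\xi$, with fresh noise $\xi$.
\State If $\|\widetilde v\|\le4M\Xi$, exit the inner loop. Otherwise add $\frac s2\,\widetilde v/\|\widetilde v\|$ to $w$.
\EndFor
\EndFor
\State {\bf Output:} the point of $\Omega$ nearest to $w$.
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg:lift} takes at most $N$ steps in total.

\begin{lemma}[Accuracy of Algorithm~\ref{alg:lift}]\label{lem:lift}
Suppose that $a_i\ge a$ for all $i\in P$, with equality for at least $T$ indices, where
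\begin{equation}\label{eq:Tlift}
T\ge5M^2\,\Xi\,(3/\gamma)^p .
\end{equation}
Suppose that some $w^*\in\Omega$ satisfies $\|x_i-w^*\|\le a_i$ for all $i\in P$. If all noise vectors have norm at most $\Xi$, then the output $\widehat y$ satisfies $\sum_{i\in P}\|x_i-\widehat y\|^p\le(1+2\gamma)^p\sum_{i\in P}a_i^p$.
\end{lemma}

\subsection{Synthetic data}

Let $T$ be the least integer that satisfies \eqref{eq:T} and \eqref{eq:Tlift}. The full mechanism is Algorithm~\ref{alg:ecm}.

\begin{algorithm}[!ht]
\caption{Euclidean Capture Mechanism}\label{alg:ecm}
\begin{algorithmic}
\State {\bf Input:} true data $\cX\in\Omega^n$.
\State {\bf Project.} Draw $\Pi$. Let $x_i'$ be the point of $\Omega'$ nearest to $\Pi x_i$.
\State {\bf Capture.} Run Algorithm~\ref{alg:capture} on $\cX'=(x_i')$, obtaining centers $y_j$, the map $\sigma$ and radii $b_i$.
\State {\bf Lift.} For each $j$, run Algorithm~\ref{alg:lift} with $P=\sigma^{-1}(j)$, $a_i=(1+\gamma)b_i$, and $a$ equal to $1+\gamma$ times the opening radius of $y_j$. Call the result $\widehat y_j$.
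\State {\bf Count.} Run Algorithm~\ref{alg:counts} on $\widehat y_1,\dots,\widehat y_k$ and $\sigma$.
\State {\bf Output:} the resulting synthetic data $\cY\in\Omega^n$.
\end{algorithmic}
\end{algorithm}

\subsection{Proof of Theorem~\ref{thm:ecm}}

{\em Privacy.}
Fix $\Pi$. Then $x_i'$ depends only on $x_i$, so the capture step is $\e/3$-private. Fix its transcript, and run the $k$ lifts in parallel for $N$ steps, using $v=0$ for lifts that have finished. Given the earlier noisy sums, record $i$ contributes to one of the $k$ sums only. Its contribution has norm at most $1$ and depends only on $x_i$. Replacing a record therefore changes the sums by vectors whose norms add up to at most $2$. By Appendix~\ref{app:noise}, the lifts together are $(\e/3,\delta)$-private. The counts are $\e/3$-private, and composition gives the claim.

{\em Accuracy.}
We have $\log H\le\gamma^{-C}\lambda^2$ and $\Xi\le\gamma^{-C}\Gamma\lambda^2/\e$, so $T\le\gamma^{-Cp}\Gamma\lambda^3/\e$. Hence $m\le n/\kappa$ implies \eqref{eq:m}. With probability at least $1-3\beta/4$, the following all hold: the bound \eqref{eq:JL}, regularity of the run, and the bound $\Xi$ on all noise vectors in the lifts. Assume this. Then $x_i'=\Pi x_i$ for all $i$.

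The map $x_i\mapsto x_i'$ extends to a $1$-Lipschitz map from $\Omega$ to $\Omega'$. Pushing the output of a competitor for $\cX$ forward by this map gives a competitor for $\cX'$ with no larger error. So $\OPT_{m,p}(\cX')\le\OPT_{m,p}(\cX)$. Applying \eqref{eq:b} to $\cX'$, we see that \eqref{eq:b} holds as written, with $\OPT_{m,p}(\cX)$ on the right.

The inverse map $x_i'\mapsto x_i$ extends to a $(1+\gamma)$-Lipschitz map $g:\Omega'\to\Omega$. For $\sigma(i)=j$ we have $\|x_i-g(y_j)\|\le(1+\gamma)b_i=a_i$. Moreover, $b_i$ is at least the opening radius of $y_j$, with equality for the $T$ or more records assigned when $y_j$ was opened. So Lemma~\ref{lem:lift} applies with $w^*=g(y_j)$. Summing over the clusters gives
\[
R=\Big(\frac1n\sum_i\|x_i-\widehat y_{\sigma(i)}\|^p\Big)^{1/p}\le(1+2\gamma)(1+\gamma)\Lp b .
\]
The bound \eqref{eq:R} for the lifted centers fails with probability at most $\beta/4$. Together with \eqref{eq:b}, it gives \eqref{eq:main}, because $(1+\gamma)^2(1+2\gamma)(1+7\gamma)+\gamma\le1+13\gamma$ and $(1+\gamma)^3(1+2\gamma)\le2$. The events used here do not depend on the exponent, and \eqref{eq:T}, \eqref{eq:m} and \eqref{eq:Tlift} remain true when $p$ decreases. So the bound holds for all exponents in $[1,p]$.

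{\em Running time.}
By Remark~\ref{rem:time}, the capture step takes expected time polynomial in $n$, $L$ and $(C/\gamma)^{d_0}=(n/\beta)^{O(\gamma^{-2}\log(1/\gamma))}$. The other steps take time $d\cdot\mathrm{poly}(n,\lambda,1/\gamma)$. \qed

\appendix

\section{Additional proofs}\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:tour}}
\begin{proof}
Root the minimum spanning tree and walk around it in depth-first order, so that each edge is traversed twice. List a vertex at its first visit if its depth is even, and at its last visit if its depth is odd. The root is listed at time $0$. Every second step goes from an odd depth to an even depth. If such a step goes down, its endpoint is listed; if it goes up, its starting point is listed. Hence consecutive listed vertices are at most three steps apart along the walk. Now use $(t_1+t_2+t_3)^p\le3^{p-1}(t_1^p+t_2^p+t_3^p)$.
\end{proof}

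\subsection{Proof of Proposition~\ref{prop:capture}}
\begin{proof}
Let $A_t$ be the set in test $t$. Whether $i\in A_t$ depends only on $x_i$ and the earlier answers. So the data and a transcript $o$ determine all the sets $A_t$, and
\[
\P(o\mid S)=\prod_{t\text{ yes}}\psi(|A_t\cap S|)\prod_{t\text{ no}}\big(1-\psi(|A_t\cap S|)\big).
\]
Each record belongs to at most one test answered yes. The function $\psi$ is increasing and satisfies $\psi(u+1)\le e\psi(u)$. Therefore
\begin{equation}\label{eq:onesided}
\P(o\mid S\cup\{i\})\le e\,\P(o\mid S).
\end{equation}

\noindent{\bf Step 1: Privacy.}
The number $P_0=\P(o\mid i\notin S)$ does not depend on $x_i$. By \eqref{eq:onesided}, $(1-q)P_0\le\P(o)\le(1-q+eq)P_0$. So changing $x_i$ changes $\P(o)$ by a factor of at most $1+eq/(1-q)\le e^{\e/3}$.

\noindent{\bf Step 2: Two likely events.}
By \eqref{eq:T}, $\tau\ge4\lambda(\lambda+2\log H)$. Hence, except with probability $He^{-\tau/(2\lambda)}\le e^{-\lambda}$, every yes has $|A_t\cap S|\ge\tau/2$ and every no has $|A_t\cap S|\le2\tau$.

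Write $\psi_t=\psi(|A_t\cap S|)$. For $i\in[n]$, let $\load(i)$ be the sum of $\psi_t$ over the tests that contain $i$ and are answered no. Given $S$, the running product of $\mathbf 1_{\{t\text{ no}\}}/(1-\psi_t)$ over the tests containing $i$ is a nonnegative martingale that starts at $1$. No test contains $i$ after a yes that contains $i$, so this martingale reaches at least $e^{\load(i)}$. By the maximal inequality, all loads are at most $\lambda$ except with probability $ne^{-\lambda}$.

\noindent{\bf Step 3: Small sets answered yes.}
Fix a transcript $o$ in which some yes has $|A_t|<T$, and let $A$ be the first such set. Let $\omega(S)=\P(S\mid o)$. By \eqref{eq:onesided}, $\omega(S\cup\{i\})\le3q\,\omega(S)$ for $i\notin S$. So $\P(J\subset S\mid o)\le(3q)^{|J|}$ for every set $J$. With $h=\lceil\tau/2\rceil\ge2\e T$,
\[
\P\{|A\cap S|\ge\tau/2\mid o\}\le\binom Th(3q)^h\le\Big(\frac{3eqT}h\Big)^h\le\Big(\frac e8\Big)^h\le e^{-\lambda}.
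\]

\noindent{\bf Step 4: Large sets answered no.}
Fix a transcript $o$ in which some no has $|A_t|>3000T$, and let $A$ be the first such set. Define $\omega$ as above. Let $\mathcal S$ be the family of sets $S$ for which $|A\cap S|\le2\tau$ and all loads are at most $\lambda$. For $0\le j\le\lambda$,
\[
\frac{1-\psi(u)}{1-\psi(u+j)}=1+\psi(u)(e^{j/\lambda}-1)\le\exp\Big(\frac{2j\psi(u)}\lambda\Big).
\]
Let $S\in\mathcal S$, and let $J\subset A\setminus S$ have size $\lambda$. Adding $J$ to $S$ can only increase the yes factors of $\P(o\mid S)$. So
\[
\P(o\mid S\cup J)\ge\exp\Big(-\frac2\lambda\sum_{i\in J}\load(i)\Big)\P(o\mid S)\ge e^{-2\lambda}\,\P(o\mid S),
\]
and hence $\omega(S\cup J)\ge(q/e^2)^\lambda\omega(S)$. We sum this over all pairs $(S,J)$. Since $2\tau\le8T$, each $S\in\mathcal S$ has at least $\binom{2992T}\lambda$ choices of $J$. Each union $S\cup J$ meets $A$ in at most $3\tau$ elements, so it arises from at most $\binom{\lfloor3\tau\rfloor}\lambda$ pairs. Using $\tau/q=48T$, we get
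\[
\P(S\in\mathcal S\mid o)\le\Big(\frac{e^2}q\cdot\frac{3\tau}{2992T}\Big)^\lambda=\Big(\frac{144e^2}{2992}\Big)^\lambda\le e^{-\lambda}.
\]

If the run is irregular and both events of Step 2 hold, then the event of Step 3 or that of Step 4 occurs. The total probability of an irregular run is thus at most $(n+3)e^{-\lambda}\le\beta/4$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:core}}
\begin{proof}
If no center were opened, the tests at level $L$ would have $|A|=n>3000T$ and answer no. So $k\ge1$. Each center receives at least $T$ records, so $k\le n$. Let $\bar r_j$ be the opening radius of $y_j$, and define
\[
\Phi(z)=\min_{j\le k}\max\{\bar r_j,\rho(z,y_j)\},\qquad D=\Phi-r_0 .
\]
The function $D$ is nonnegative and $1$-Lipschitz. Record $i$ is assigned by the end of level $\ell$ if and only if $\Phi(x_i)\le r_\ell$. So $b_i$ is the smallest radius $r_\ell\ge\Phi(x_i)$, and $b_i\le(1+\gamma)\Phi(x_i)$.

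Fix $z$, and for each $\ell$ fix a point $z_\ell\in\Lambda_\ell$ within $\gamma r_\ell$ of $z$. Suppose $(1+3\gamma)\rho(x_i,z)<D(x_i)$. Then $\Phi(x_i)>r_0$, so $b_i=r_{\ell+1}$ for some $0\le\ell<L$. We have $\rho(x_i,z)<r_{\ell+1}/(1+3\gamma)\le(1-\gamma)r_\ell$, and so $\rho(x_i,z_\ell)\le r_\ell$. Record $i$ is free throughout level $\ell$. It therefore belongs to the test of $z_\ell$ at that level, and the answer is no. Each of these $L$ tests accounts for at most $3000T$ records.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:counts}}
\begin{proof}
There are at most $2k$ dyadic intervals in $[k]$, and they have at most $2\lambda$ different lengths. Replacing one record changes the vector of counts by at most $4\lambda$ in the $\ell^1$ norm. This gives $\e/3$-privacy. Except with probability $4ne^{-\lambda}\le\beta/4$, all noise variables are at most $12\lambda^2/\e$ in absolute value. In that case $|\widetilde F_j-F_j|\le B$ for all $j$, where $F_j=|\sigma^{-1}([j])|$.

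Since $F_j-F_{j-1}\ge2B$, the sequence $\widetilde F_j$ is nondecreasing. List the $n$ atoms of $\mu_\sigma$ and those of $\mu_\cY$ in the order of the tour, and match them by position. The two atoms in position $u$ can differ only if $u$ lies between $F_j$ and $\widetilde F_j$ for some $1\le j<k$. In that case they are $y_j$ and $y_{j+1}$. Hence $W_p^p(\mu_\sigma,\mu_\cY)\le\frac Bn\sum_{j<k}\rho(y_j,y_{j+1})^p$, and Lemma~\ref{lem:tour} completes the proof.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:lift}}
\begin{proof}
Call each pass of the outer loop a round. We show by induction that $\|w-w^*\|\le2a+2s$ at the start of the round with margin $s$. This is clear for $s=1$. All margins satisfy $s>\gamma a/2$, so the bound implies $\|w-w^*\|\le Ms$.

Consider a step at which $\|w-w^*\|\le Ms$. For $i\in P_w$,
\[
\Big\langle\frac{x_i-w}{\|x_i-w\|},\,w^*-w\Big\rangle\ge\|x_i-w\|-\|x_i-w^*\|\ge s .
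\]
Summing over $i$ gives
\begin{equation}\label{eq:margin}
\ip v{w^*-w}\ge|P_w|\,s\ge\|v\|\,s .
\end{equation}
If $\|\widetilde v\|>4M\Xi$, then $\ip{\widetilde v}{w^*-w}\ge(\|\widetilde v\|-\Xi)s-\Xi Ms\ge\|\widetilde v\|s/2$. So the update decreases $\|w-w^*\|^2$ by at least $s^2/4$. The bound $\|w-w^*\|\le Ms$ therefore persists, and there are at most $4M^2$ updates in the round.

Thus the round ends with $\|\widetilde v\|\le4M\Xi$. At that moment \eqref{eq:margin} gives
\[
|P_w|\le M\|v\|\le5M^2\Xi<T .
\]
So some $i$ with $a_i=a$ lies outside $P_w$, and $\|w-w^*\|\le\|w-x_i\|+\|x_i-w^*\|\le2a+s$. This completes the induction.

At the end of the last round, $s\le\gamma a$. Records outside $P_w$ satisfy $\|x_i-w\|\le(1+\gamma)a_i$, and records in $P_w$ satisfy $\|x_i-w\|\le a_i+3a$. By \eqref{eq:Tlift},
\[
|P_w|(3a)^p\le\gamma^pTa^p\le\gamma^p\sum_{i\in P}a_i^p .
\]
Minkowski's inequality gives the claimed bound for $w$. Projecting $w$ onto $\Omega$ does not increase its distance to any record.
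\end{proof}

\subsection{Proof of Corollary~\ref{cor:iid}}
\begin{proof}
Given $\cX$, the map $I\mapsto\cM(x_{I_1},\dots,x_{I_m})$ is a competitor. Let $\cE(\cX)$ be its error. Since $(x_{I_a})_{a\le m}$ has the law of $\cX'$, we have $\E\cE(\cX)^p=\E W_p^p(\mu_{\cX'},\cM(\cX'))$. By Theorem~\ref{thm:ecm}, $W_p(\mu_\cX,\mu_\cY)\le(1+13\gamma)\cE(\cX)+\beta$ outside an event of probability at most $\beta$. On that event the distance is at most $2$. Now apply Minkowski's inequality.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}
\begin{proof}
\noindent{\bf Step 1: A random dataset.}
Let $k=\lceil\alpha^2m\rceil$ and $d'=\lfloor d/2\rfloor$. Split $[n]$ into groups $G_1,\dots,G_k$ of sizes $n_j\le2n/k$. Since $d\ge C\log n$, there are unit vectors $u_1,\dots,u_k\in\R^{d-d'}$ with pairwise distances at least $1$. Let $\theta_j$ and $g_i$ be independent $N(0,I_{d'}/d')$ vectors. If $\delta=0$, set $g_i=0$ instead. For $i\in G_j$, let $x_i$ be the point of $\Omega$ nearest to $\frac15(u_j,\theta_j+\alpha g_i)$.

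Let $E$ be the event that all $\|\theta_j\|\in[1/2,2]$ and all $\|g_i\|\le2$. Then $\P(E^c)\le4ne^{-cd}$, and on $E$ the points $\frac15(u_j,\theta_j+\alpha g_i)$ already lie in $\Omega$. On $E$, consider the competitor that ignores $I$ and puts mass $n_j/n$ at $\frac15(u_j,\theta_j)$. The sampled fraction of $G_j$ has variance at most $n_j/(nm)$. So this competitor has error at most $\frac25\alpha+\sqrt{k/m}\le2\alpha$.

\noindent{\bf Step 2: A test function.}
Write $z=(z',z'')\in\R^{d-d'}\times\R^{d'}$, and define
\[
\varphi_j(z)=\big(1-10\|z'-u_j/5\|\big)_+,\qquad f(z)=\sum_j\varphi_j(z)\ip{z''}{\theta_j}.
\]
The $\varphi_j$ are positive on disjoint sets. On $E$, the function $f$ is $22$-Lipschitz on $\Omega$, and $f(x_i)\ge\frac15(\frac14-4\alpha)\ge\frac1{40}$ for all $i$. Let $\nu=\cM(\cX)$ and $v_j=\int\varphi_j(z)z''\dd\nu(z)$. Then $\sum_j\|v_j\|\le1$ and $\int f\dd\nu=\sum_j\ip{v_j}{\theta_j}$. We show that the expectation of this sum is small.

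\noindent{\bf Step 3: Approximate privacy.}
Let $\delta>0$. The centered Gaussian vector $\alpha\theta_j-\sum_{i\in G_j}g_i$ is uncorrelated with every vector $\theta_l+\alpha g_i$, $i\in G_l$. So it is independent of $\cX$ and of $\nu$, and
\[
\alpha\E\ip{v_j}{\theta_j}=\sum_{i\in G_j}\E\ip{v_j}{g_i}.
\]
Define $v_j'$ by running $\cM$ with $g_i$ replaced by an independent copy. Then $v_j'$ has the law of $v_j$ and is independent of $g_i$. In particular, $\ip{v_j'}{g_i}$ is symmetric. Condition on both datasets and on $g_i$, and apply privacy to the positive and negative parts of $\ip{\cdot}{g_i}$, which are bounded by $\|g_i\|$. This gives
\[
\E\ip{v_j}{g_i}\le\frac{e^\e-e^{-\e}}2\E|\ip{v_j'}{g_i}|+2\delta\le\frac{2\e\E\|v_j\|}{\sqrt{d'}}+2\delta .
\]
Summing over $i$ and $j$, we obtain $\E\int f\dd\nu\le4\e n/(\alpha k\sqrt{d'})+2n\delta/\alpha$.

\noindent{\bf Step 4: Pure privacy.}
Let $\delta=0$. Replacing $\theta_j$ by an independent copy changes $n_j$ records, so it changes the law of $\nu$ by a factor of at most $e^{\e n_j}$. Let $\omega_j=\E\|v_j\|$, which we may assume is positive. For $t>0$, Jensen's inequality with weight $\|v_j\|/\omega_j$ gives
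\[
\exp\Big(\frac{t\E\ip{v_j}{\theta_j}}{\omega_j}\Big)\le\E\Big[\frac{\|v_j\|}{\omega_j}\,e^{t\ip{v_j}{\theta_j}/\|v_j\|}\Big]\le\exp\Big(\e n_j+\frac{t^2}{2d'}\Big).
\]
Optimizing over $t$ yields $\E\ip{v_j}{\theta_j}\le\omega_j\sqrt{2\e n_j/d'}$. Hence $\E\int f\dd\nu\le\sqrt{4\e n/(kd')}$.

\noindent{\bf Step 5: Conclusion.}
In both cases the assumptions give $\E\int f\dd\nu\le1/200$ when $c$ is small. Also $|\int f\dd\nu|\le\max_j\|\theta_j\|$, whose second moment is at most $n$. When $C$ is large, it follows that
\[
22\E\big[W_1(\mu_\cX,\nu)\mathbf 1_E\big]\ge\frac{\P(E)}{40}-\frac1{200}-\sqrt{n\P(E^c)}\ge\frac1{100}.
\]
So some dataset that arises on $E$ has $\E W_1(\mu_\cX,\cM(\cX))\ge1/2200$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mst}}
\begin{proof}
{\em Lower bound.}
Let $T=\lfloor n/(100m)\rfloor\ge n/(200m)$. Let $D(z)$ be the least radius of a closed ball around $z$ that contains at least $T$ records. This function is $1$-Lipschitz. Fix $z$, and let $J=\{i:2\rho(x_i,z)<D(x_i)\}$. If $i\in J$ is farthest from $z$, then all records of $J$ lie within $2\rho(x_i,z)<D(x_i)$ of $x_i$. So $|J|<T$. Lemma~\ref{lem:radius} with $\theta=p=1$ gives $\|D\|_{L^1}\le3\OPT_{m,1}(\cX)$.

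As in \cite{MP}, scan the records in increasing order of $D$, and make $x_i$ a center if it is farther than $2D(x_i)$ from all earlier centers. Assign every record to a nearest center. Two centers $y_j,y_l$ are more than $2\max\{D(y_j),D(y_l)\}$ apart, so each center receives at least $T$ records. Each record $x_i$ is within $2D(x_i)$ of its center, so $R\le6\OPT_{m,1}(\cX)$. Lemma~\ref{lem:tree} now gives $\MST_1(y)\le Cm\OPT_{m,1}(\cX)$.

Attach $m$ sampled records to their centers in this tree. Walking around the result and skipping the centers gives a path through the sample. Its expected length is at most $2(\MST_1(y)+mR)$. Hence $\mst_m(\cX)\le C\OPT_{m,1}(\cX)$.

{\em Upper bound.}
We construct a competitor. It samples $k$ records $y_1,\dots,y_k$ without replacement, independently of $I$, and orders them by Lemma~\ref{lem:tour}. It moves each $x_{I_a}$ to a nearest $y_j$. The expected cost of this move is at most the expected distance from one of $k$ sampled records to the nearest of the other $k-1$. In any finite set, the nearest neighbor distances add up to at most twice the length of a minimum spanning tree. So the cost is at most $2\mst_k(\cX)$.

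Let $F_j$ count the records moved to $y_1,\dots,y_j$. The competitor computes noisy sums $\widetilde F_j$ as in Algorithm~\ref{alg:counts}, with $\Lap_\Z(2h)$ noise and $h=\lfloor\log_2k\rfloor+1$. This is $1$-private, and $\E|\widetilde F_j-F_j|\le Ch^{3/2}$. Let $t_j=\rho(y_j,y_{j+1})$. The competitor finds a nondecreasing sequence $0=\widehat F_0\le\dots\le\widehat F_k=m$ that minimizes $\sum_{j<k}t_j|\widehat F_j-\widetilde F_j|$. It outputs the measure with mass $(\widehat F_j-\widehat F_{j-1})/m$ at $y_j$. Moving mass along the tour costs at most
\[
\frac1m\sum_{j<k}t_j|\widehat F_j-F_j|\le\frac2m\sum_{j<k}t_j|\widetilde F_j-F_j| .
\]
The expectation of the right side is at most $Ch^{3/2}(k/m)\mst_k(\cX)\le C\mst_k(\cX)$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:dim}}
\begin{proof}
A minimum spanning tree on $k$ records has at most $\min\{k,\cN(\cX,r)\}$ edges longer than $2r$, and none longer than $2$. With $r_*=(A/k)^{1/s}$, its length is at most
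\[
2kr_*+2\int_{r_*}^\infty Ar^{-s}\dd r=\frac{2s}{s-1}\,kr_* .
\]
Now apply Theorems~\ref{thm:ecm} and~\ref{thm:mst} with $m=\lfloor n/\kappa\rfloor$.
\end{proof}

\section{Noise distributions}\label{app:noise}

The discrete Laplacian distribution $\Lap_\Z(s)$ gives $z\in\Z$ probability proportional to $e^{-|z|/s}$. It has variance at most $2s^2$ and satisfies $\P\{|Z|\ge t\}\le2e^{-t/s}$. Adding it to each coordinate of an integer vector with $\ell^1$ sensitivity $\Delta$ is $(\Delta/s)$-private.

Suppose that $\xi\in\R^d$ has density proportional to $e^{-\|\xi\|/s}$. Then $\|\xi\|/s$ has the Gamma distribution with shape $d$, so $\E e^{\|\xi\|/(2s)}=2^d$ and $\P\{\|\xi\|>2s(d+u)\}\le e^{-u}$. A shift by $v$ changes the density by a factor of at most $e^{\|v\|/s}$. With $s=6N/\e$, each of the $N$ parallel lifting steps is therefore $\e/(3N)$-private.

If $\xi\sim N(0,\varsigma^2I_d)$, then $\P\{\|\xi\|>\varsigma(\sqrt d+\sqrt{2u})\}\le e^{-u}$ by Gaussian concentration. By \cite{BS}, an adaptive sequence of $N$ queries of Euclidean sensitivity $\Delta$, each answered with this noise, is $(\varrho+2\sqrt{\varrho\log(1/\delta)},\delta)$-private, where $\varrho=N\Delta^2/(2\varsigma^2)$. For $\Delta=2$ and our choice of $\varsigma$, we have $\varrho=\e^2/(200\log(1/\delta))$, and the first parameter is less than $\e/3$.

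\end{document}
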